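# A complete classification of τ-tilting finite blocks of Schur and q-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the τ-tilting finite blocks and the strictly wild blocks of the $q$-Schur algebra $S_q(n,r)$, for all $n,r,q$ and in every characteristic. For $q=1$, this solves a problem of Aoki and Wang, who treated $n=2$. It also settles the three cases left open in their classification of strictly wild Schur algebras.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $p\ge0$, let $q\in\mathbb F^\times$, and put $V=\mathbb F^n$. The Hecke algebra of the symmetric group of degree $r$, with parameter $q$, acts on $V^{\otimes r}$. The endomorphism algebra of this module is the *$q$-Schur algebra* $S_q(n,r)$. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. We assume that $e$ exists, since otherwise $S_q(n,r)$ is semisimple. For $q=1$ we have $e=p$, and we obtain the classical Schur algebra $S(n,r)$.

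An algebra is *τ-tilting finite* if it has finitely many basic τ-tilting modules. By [DIJ], this means that it has finitely many *bricks*, that is, modules with endomorphism algebra $\mathbb F$. At the other extreme, an algebra $A$ is *strictly wild* if the module category of every finite-dimensional algebra has a fully faithful exact linear embedding into $\operatorname{mod}A$.

Wang [W] and Aoki–Wang [AW] classified the τ-tilting finite algebras $S(n,r)$. Aoki and Wang posed the corresponding problem for blocks and solved it for $n=2$. For $n\ge r$ and $e\ge3$, Speyer [Sp], building on [ALS], proved that all blocks of weight at least two are strictly wild. We solve the problem without restrictions.

We identify a partition $\lambda$ having at most $n$ parts with its $\beta$-numbers $\lambda_i+n-i$, displayed as $n$ beads on an abacus with $e$ runners. A *class* consists of all such partitions with a given $e$-core and a given weight $w$. Its *type* $\mathbf m=(m_1,\dots,m_k)$ lists the numbers of beads on the nonempty runners, from left to right. Each class defines a direct factor of $S_q(n,r)$, which we denote by $\mathcal B(\mathbf m;w)$. Up to Morita equivalence, the positions of the empty runners do not matter (Lemma 2.5).

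If $k\ge2$, then $\mathcal B(\mathbf m;w)$ is a block. If $k=1$, it is Morita equivalent to the classical algebra $S(n,w)$; see [D1, C, MS]. By iteration, every block is Morita equivalent to $\mathbb F$ or to a block with $k\ge2$, possibly with $q$ replaced by $1$. The following theorem therefore covers all blocks. Put
$$w_0=\infty,\qquad w_2=4,\qquad w_p=p\quad(p\ge3).$$

**Theorem 1.** *Let $\mathcal B=\mathcal B(\mathbf m;w)$ with $k\ge2$.*

1. *$\mathcal B$ is τ-tilting finite if and only if one of the following holds:*
   - *$w\le1$;*
   - *$w=2$, $k=2$ and $\min(m_1,m_2)=1$;*
   - *$\mathbf m=(1,1)$ and $w\le w_p$.*
2. *If $w=2$, $k=2$, $m_1,m_2\ge2$ and $m_1-m_2\notin\{0,1\}$, then $\mathcal B$ is τ-tilting infinite but not strictly wild. Its bricks depend on at most one parameter in each dimension.*
3. *In all remaining cases, $\mathcal B$ is strictly wild.*

**Corollary 2.** *For $n\ge3$, the algebra $S_q(n,r)$ is τ-tilting finite if and only if $r<2e$ or*
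$$(e,n,r)\in\{(2,3,4),(2,3,5),(2,4,5),(3,3,7),(3,3,8)\}.$$
*The algebra $S_q(2,r)$ is τ-tilting finite if and only if either $r<e(w_p+1)$, or $e=2$ and $r$ is odd with $r\le19$ (for $p=2$) or $r<2p(p+1)$ (for $p\ge3$).*

**Corollary 3.** *A τ-tilting infinite algebra $S_q(n,r)$ fails to be strictly wild exactly when $e=2$, $r=5$ and $n\ge5$.*

In particular, $S(3,10)$ and $S(3,11)$ are strictly wild for $p=3$, whereas $S(n,5)$ with $n\ge5$ is not strictly wild for $p=2$. These are the open cases of [AW, Section 4].

For $n=2$ we rely on the classical result of [AW]. All calculations made here can be done by hand. Section 2 contains criteria for strict wildness and reductions between blocks. We prove Theorem 1 in Section 3 and the corollaries in Section 4. The Appendix lists the Weyl modules that we use.

## 2. Preliminaries

Modules are finite-dimensional right modules. Paths are composed from left to right and are written as sequences of vertices. The idempotent at a vertex $i$ is $\varepsilon_i$.

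### 2.1. Bricks and strict wildness

Two modules are *orthogonal* if there are no nonzero maps between them in either direction. Let $X,Y_1,\dots,Y_s$ be pairwise orthogonal bricks. Let $Q$ be the quiver with one source and $\dim\operatorname{Ext}^1_A(X,Y_i)$ arrows to its $i$-th sink. Ringel's simplification [R, 1.5] gives a fully faithful exact functor $\operatorname{mod}\mathbb FQ\to\operatorname{mod}A$. Also, the path algebra of a connected acyclic quiver is strictly wild unless the quiver is Dynkin or Euclidean [SS, XVIII.4.7].

Part (2) of the next lemma is used in [AW, Section 4]. We include a proof because the adjoints of a truncation functor need not be exact.

**Lemma 2.1.**

1. *$A$ is strictly wild if and only if it has orthogonal bricks $X,Y$ with $\dim\operatorname{Ext}^1_A(X,Y)\ge3$.*
2. *If a quotient of $A$ or an idempotent truncation $fAf$ is strictly wild, then so is $A$.*

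*Proof.* (1) Sufficiency follows from simplification. For necessity, take the images of the two simple representations of the 3-Kronecker quiver.

(2) This is clear for quotients. Let $X,Y$ be $fAf$-modules as in (1), and let $R$ be the right adjoint of $M\mapsto Mf$. It is fully faithful and left exact. Put $X'=(RX)fA\subseteq RX$ and $Y'=RY$. We have $\operatorname{Hom}(X',RZ)=\operatorname{Hom}(X,Z)$ for all $Z$, and $\operatorname{Hom}(Y',X')\subseteq\operatorname{Hom}(Y,X)$. So $X',Y'$ are orthogonal bricks.

For an extension $0\to Y\to Z\to X\to0$, the image of $RZ\to RX$ contains $X'$. Pulling back shows that $\operatorname{Ext}^1(X',Y')\to\operatorname{Ext}^1(X,Y)$ is surjective. ∎

The blocks and their truncations have symmetric quivers. We replace each pair of opposite arrows by an edge and speak of the *graph* of the algebra. The following criterion is standard; compare [Sp].

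**Lemma 2.2.** *Suppose that a component of the graph of $A$ contains a double edge, a square or $\widetilde D_4$, and has a further vertex. Then $A$ is strictly wild.*

*Proof.* Add an edge joining the subgraph to a further vertex. Orient the resulting bipartite graph so that every vertex is a sink or a source. Its path algebra is a strictly wild quotient of the basic algebra of $A$. ∎

To obtain upper bounds on bricks, we count parameters.

**Lemma 2.3.** *Suppose that the graph of $A$ is a star with centre $0$, with $s$ short arms $0-j$ and $l$ long arms $0-j-j'$. Assume that every brick is annihilated by all nontrivial closed paths at $0$, and by $j'jj'$ for each long arm.*

1. *If $s+2l\le3$, then $A$ is τ-tilting finite.*
2. *If $s+2l=4$, then the bricks of dimension vector $x$ lie in a variety of representations of dimension at most $\sum x_i^2$. Thus they depend on at most one parameter, and $A$ is not strictly wild.*

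*Proof.* Let $M$ be a nonsimple brick. No simple module is both a submodule and a quotient of $M$. We claim that on each arm some arrow acts as zero.

On a short arm, suppose that both arrows act nontrivially. The relation $0j0=0$ then makes the simple module $S_j$ both a submodule and a quotient, which is impossible.

On a long arm, put $\alpha=0j$, $\beta=j0$, $\gamma=jj'$ and $\delta=j'j$, and suppose that all four act nontrivially. We have $\alpha\beta=\alpha\gamma\delta\beta=\delta\gamma=0$. After dualizing if necessary, $S_j$ is not a submodule, so $\ker\beta\cap\ker\gamma=0$. It follows that $\alpha\gamma\delta=0$. Hence a nonzero element of $\operatorname{im}\alpha$ generates a submodule $K$ of length two, with top $S_j$ and socle $S_{j'}$. Since $\delta\ne0$, the map $\alpha\gamma$ is not surjective. A nonzero linear form $\phi$ on $M_{j'}$ vanishing on its image gives a nonzero homomorphism $(\gamma\phi,\phi):M\to K$. This is impossible for a brick, and the claim follows.

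The pairs of maps $\mathbb F^y\to\mathbb F^z\to\mathbb F^y$ with zero composite and first map of rank $\rho$ form a variety of dimension
$$\rho(y+z-\rho)+(z-\rho)y\le yz+z^2/4 .$$
By the claim, a short arm contributes at most $x_0x_j$ dimensions, and a long arm at most $x_0x_j+x_jx_{j'}+x_j^2/4$. So the bricks lie in a variety, stable under base change, of dimension at most $\sum x_i^2-T(x)$, where
$$T(x)=\Bigl(1-\frac{s+2l}4\Bigr)x_0^2+\sum_{\rm short}\Bigl(x_j-\frac{x_0}2\Bigr)^2+\sum_{\rm long}\Bigl[\Bigl(x_{j'}-\frac{x_j}2\Bigr)^2+\frac{(x_j-x_0)^2}2\Bigr].$$

The orbit of a brick has dimension $\sum x_i^2-1$, so $T(x)\le1$. In case (1), $T$ is positive definite. Thus only finitely many $x$ occur, and each brick orbit is dense in a component of the variety.

In case (2), $T\ge0$, which gives the bound. A pair as in Lemma 2.1(1) would give a two-parameter family of pairwise nonisomorphic bricks. Their orbits would fill a set of dimension $\sum x_i^2+1$. ∎

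### 2.2. Schur algebras

We regard $S_q(n,r)$-modules as polynomial modules for the Dipper–Donkin quantum group $G$, which is $\mathrm{GL}_n$ if $q=1$. References for the following facts are [D2, D3, J, Ma].

The algebra $S_q(n,r)$ is quasi-hereditary for the dominance order and has a duality fixing the simple modules. We write $L(\lambda)$, $\Delta(\lambda)$, $P(\lambda)$ and $I(\lambda)$ for the simple, Weyl, projective and injective modules. Put $[\lambda:\mu]=[\Delta(\lambda):L(\mu)]$ and $\langle\lambda\rangle=\operatorname{ch}\Delta(\lambda)$. We extend $\langle\,\cdot\,\rangle$ to arbitrary sequences of $\beta$-numbers as an alternating function. Then
$$\operatorname{ch}I(\mu)=\sum_\lambda[\lambda:\mu]\langle\lambda\rangle.\tag{2.1}$$
Simple modules have no self-extensions. For $\mu\not\geq\lambda$ we have
$$\operatorname{Ext}^1(L(\lambda),L(\mu))=\operatorname{Hom}(\operatorname{rad}\Delta(\lambda),L(\mu)).$$

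**Steinberg's theorem.** Write the $\beta$-numbers as $\beta=\beta^0+e\nu$, where $\nu$ is a partition, $1\le\beta^0_i-\beta^0_{i+1}\le e$ and $0\le\beta_n^0<e$. Then
$$L(\beta)\simeq L(\beta^0)\otimes\bar L(\nu)^{[1]}.\tag{2.2}$$
Bars denote modules for the classical group $\mathrm{GL}_n$, and $[1]$ is the Frobenius twist. The module $L(\beta^0)$ remains simple over the Frobenius kernel $G_1$. For a classical module $X$ with weight spaces $X_\xi$, we have $\langle\beta\rangle\operatorname{ch}X^{[1]}=\sum_\xi\dim X_\xi\,\langle\beta+e\xi\rangle$.

**The sum formula.** If $q=1$, let $\mathcal O$ be the ring of Witt vectors of $\mathbb F$ and put $t=1$. Otherwise let $\mathcal O=\mathbb F[[t-q]]$. Write $[i]$ for the $t$-integer, and $c_h$ for the valuation of $[he]$. Then $c_1=1$. We put
$$u=c_2,\qquad v=c_3.$$
Thus $u=2$ if $p=2$ and $u=1$ otherwise, while $v>1$ if and only if $p=3$.

The Schur algebra over $\mathcal O$ gives a Jantzen filtration $\Delta(\beta)\supset J^1\supseteq J^2\supseteq\cdots$. Here $J^1=\operatorname{rad}\Delta(\beta)$, and the layers $J^i/J^{i+1}$ are self-dual. By [J, II.8.19] and [JM, Theorem 4.3],
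$$J(\beta):=\sum_{i>0}\operatorname{ch}J^i=\sum_{i<j}\ \sum_{0<he<\beta_i-\beta_j}c_h\,\langle\dots,\beta_j+he,\dots,\beta_i-he,\dots\rangle,\tag{2.3}$$
where the displayed entries replace $\beta_i$ and $\beta_j$, respectively.

Call $\lambda$ and $\mu$ *unlinked* if $[\lambda:\mu]=[\mu:\lambda]=0$.

**Lemma 2.4.** *The vertices $\lambda$ and $\mu$ are adjacent if the Jantzen filtration of $\Delta(\lambda)$ satisfies one of the following conditions.*

1. *$J^1/J^2$ is multiplicity-free and has $L(\mu)$ as a factor.*
2. *$L(\mu)$ is the unique repeated factor of $J^1/J^2$.*
3. *$L(\mu)$ occurs in some $J^1/J^i$ and is unlinked to its other factors. In this case it is a direct summand of $J^1/J^i$.*

*Proof.* In a self-dual module, a simple quotient of composition multiplicity one is also a submodule, and hence splits off. Repeating this proves (1) and (2). Part (3) holds because unlinked simple modules have no extensions. ∎

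### 2.3. Reductions between blocks

Rational $G$-modules decompose according to the multiset of residues of their $\beta$-numbers modulo $e$. We use this to prove a version of Scopes equivalence [Sc].

**Lemma 2.5.** *Consider a class of weight $w$ in which runner $i$ has $s>0$ more beads than runner $i-1$, where $1\le i<e$. If runner $i-1$ is empty or $s\ge w$, then interchanging these runners gives a Morita equivalence.*

*Proof.* Every bead on runner $i-1$ has a bead immediately to its right. Otherwise that runner is nonempty and the two runners contribute at least $s+1$ to the weight.

Tensor with $(\bigwedge^sV)^*$, or with $\bigwedge^sV$ in the opposite direction, and project to the appropriate residues. These functors are exact and adjoint. By Pieri's rule, they act on characters by moving $s$ beads between the two runners in all possible ways. The only way is to interchange the runners. So the functors induce inverse isomorphisms of Grothendieck groups and preserve simplicity. The adjunction maps are therefore isomorphisms on simple modules, and hence on all modules. ∎

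From now on, the beads lie on runners $0,\dots,k-1$, and we **renumber position $he+i$ as $hk+i$**. Formulas (2.2) and (2.3) keep their form, with shifts by $k$ in place of $e$. We write partitions as strings of positions. For example, $\mathcal B(2,1;2)$ has vertices $421,430,520,610$.

**Proposition 2.6.** *The following statements hold, where zero entries of types are omitted.*

- **(R1)** *$\mathcal B(m_2,\dots,m_k,m_1-1;w)$ is Morita equivalent to a truncation of $\mathcal B(\mathbf m;w)$, and to the whole algebra if $m_1>w$.*
- **(R2)** *If $w\ge m_1$, then $\mathcal B(m_2,\dots,m_k,m_1;w-m_1)$ is Morita equivalent to a quotient of $\mathcal B(\mathbf m;w)$.*
- **(R3)** *If $m_{i+1}-m_i\ge w$, interchanging $m_i$ and $m_{i+1}$ preserves the Morita class.*

*Proof.* Truncation to $S_q(n-1,r)$ retains the partitions with a bead at $0$. If $m_1>w$, these are all the partitions of the class. The partitions without a bead at $0$ form an order ideal, and hence define a quotient, whose modules we tensor with $\det^{-1}$. Both operations subtract one from each remaining position. This proves (R1) and (R2), and (R3) is Lemma 2.5. ∎

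For $0<i<e$, let $F_i$ be the summand of $-\otimes V$ that moves a bead from runner $i-1$ to runner $i$. Its biadjoint $E_i$ is a summand of $-\otimes V^*$ and moves a bead back. Let $F_0$ be the composite of such summands that moves a bead from runner $k-1$, across the empty runners, to runner $0$ of the next row. Let $E_0$ be its biadjoint. All these functors are exact and preserve Weyl filtrations.

**Lemma 2.7.** *Let $\kappa$ be the only partition in its class, and let $\Theta$ be a composite of functors $F_i$. Suppose that every partition arising before the last step in the calculation of $\Theta\langle\kappa\rangle$ has a bead at $0$. Then $\Theta\Delta(\kappa)$ is injective over the Schur algebra. It contains $\Delta(\lambda)$ whenever $\lambda$ is maximal in $\Theta\langle\kappa\rangle$.*

*Proof.* The module $\Delta(\kappa)$ is injective. If $\mu$ has a bead at $0$, then $I(\mu)$ is a summand of a tensor product of $n-1$ symmetric powers of $V$. A tensor product of $n$ symmetric powers is injective [D3, 2.1], so $I(\mu)\otimes V$ is injective. This proves the first assertion by induction. A Weyl filtration can be ordered with a maximal term at the bottom, which proves the second. ∎

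## 3. Main results

We work with basic algebras and use the table in the Appendix throughout. As in [EJR], we exploit the fact that a nilpotent central element annihilates every brick.

### 3.1. Blocks with two beads or of weight at most one

The next comparison is essentially known; see the discussion of [EN] in the introduction of [AW]. We prove the form that we need.

**Lemma 3.1.** *For fixed $\mathbb F$, the Morita class of $\mathcal B(1,1;w)$ is independent of $q$.*

*Proof.* Put $L_0=L(10)$ and $L_1=L(21)$. Their projective covers over $G_1$ are also injective, and extend to tilting $G$-modules $Q_0,Q_1$ [D3, 3.2–3.4]. These are uniserial, with respective factors
$$L_0,\ L_1\otimes\bar V^{*[1]},\ L_0\qquad\text{and}\qquad L_1,\ L_0\otimes\bar V^{[1]},\ L_1.$$
Put $Q=Q_0\oplus Q_1$. The group $\mathrm{GL}_2$ acts on $C=\operatorname{End}_{G_1}(Q)$, whose off-diagonal parts are $\bar V$ and $\bar V^*$. Each diagonal part is spanned by its identity and an invariant element that annihilates $\operatorname{rad}C$. The two products between $\bar V$ and $\bar V^*$ are invariant, and they are nonzero by injectivity. After rescaling, both are the evaluation pairing. Thus $C$ and its $\mathrm{GL}_2$-action are independent of $q$.

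By Morita theory for $G_1$, the functor $\operatorname{Hom}_{G_1}(Q,-)$ identifies the $G$-modules whose $G_1$-factors are among $L_0,L_1$ with the equivariant $C$-modules. Its inverse is $N\mapsto N^{[1]}\otimes_CQ$. The block is the Serre subcategory generated by the modules $L_i\otimes\bar L(\nu)^{[1]}$ with $\nu$ a partition of $w-i$. Its image is independent of $q$. ∎

**Proposition 3.2.** *Theorem 1 holds if $w\le1$ or $\mathbf m=(1,1)$.*

*Proof.* Let $\mathbf m=(1,1)$ and $p>0$. By Lemma 3.1 we may take $q=1$. The block has $w+1$ vertices. By [AW, Section 3.3], it is τ-tilting finite for $w\le w_p$, and its graph contains a square for $w>w_p$. In the latter case there are at least five vertices, so Lemma 2.2 applies.

In the other cases the partitions form a chain $\lambda^0<\lambda^1<\cdots$, and (2.3) reads $J(\lambda^i)=\langle\lambda^{i-1}\rangle-\langle\lambda^{i-2}\rangle+\cdots$. Hence $\operatorname{rad}\Delta(\lambda^i)=L(\lambda^{i-1})$, and the graph is a line. The Cartan numbers are $1$ at distance one and $0$ at greater distances. So paths of length three vanish, and the only nonzero paths of length two are closed and central. Every brick is therefore a module over the radical square zero quotient, which is representation-finite. ∎

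### 3.2. Three blocks of weight two

We name the vertices as follows.

| | $o$ | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|---|
| $\mathcal B(2,1;2)$ | | 421 | 430 | 520 | 610 |
| $\mathcal B(1,2;2)$ | | 431 | 521 | 530 | 710 |
| $\mathcal B(2,3;2)$ | 54321 | 65310 | 74310 | 75210 | 93210 |

By two applications of (R1), $\mathcal B(1,2;2)$ is the truncation of $\mathcal B(2,3;2)$ that deletes $o$. We write $x/y/z$ for a module with radical layers $x,y,z$.

**Lemma 3.3.** *The graphs of these blocks are the following.*

| | $p\ne2$ | $p=2$ |
|---|---|---|
| $\mathcal B(2,1;2)$ | $a-b-c-d$ | $D_4$ with centre $b$ |
| $\mathcal B(1,2;2)$ | $D_4$ with centre $b$ | $a-b-c-d$ |
| $\mathcal B(2,3;2)$ | $\widetilde D_4$ with centre $b$ | $a-o-b-c-d$ |

*Proof.* We use Lemma 2.7 and identify injective modules by (2.1).

In $\mathcal B(2,1;2)$ we have $F_1\Delta(420)=I(a)$. So $\Delta(c)$ has socle $a$ and equals $c/b/a$. For $p\ne2$ we have $\Delta(d)=d/c$. For $p=2$, deleting $a$ sends $\Delta(d)$ to $\Delta(50)\subset F_1\Delta(40)=I(41)$, and hence $\Delta(d)=d/b/c$.

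In $\mathcal B(2,3;2)$ we calculate
$$F_1^2F_0^2\langle53210\rangle=4(\langle a\rangle+\langle b\rangle+\langle c\rangle),$$
$$F_1F_0F_1F_0\langle53210\rangle=\langle o\rangle+\langle a\rangle+2\langle b\rangle+\langle c\rangle+\langle d\rangle.$$
The first injective module is $I(a)^4$. The second is $I(o)$ if $p=2$, and $I(o)\oplus I(a)$ otherwise. So $\Delta(c)$ has socle $a$, and $\Delta(d)$ has socle $o$. For $p\neq2$ this gives
$$\Delta(b)=b/(a\oplus o),\qquad\Delta(c)=c/b/a,\qquad\Delta(d)=d/b/o.$$

Let $p=2$. Characters show that $L(o)=F_1L(54320)$ and $E_1L(b)=L(74210)$. By adjunction and (R1),
$$\operatorname{Ext}^1(L(b),L(o))\simeq\operatorname{Ext}^1(L(6310),L(4321))\simeq\mathbb F.$$
The self-dual module $\operatorname{rad}\Delta(b)$, whose factors are $a,o,o$, is therefore not semisimple. It must be $o/a/o$, and so $a$ and $b$ are not adjacent.

The successive nonzero Jantzen layers of $\operatorname{rad}\Delta(c)$ are $b,o,a$. Its socle is $a$, and $b$ has no extension with $a$, so it is uniserial. Thus $c$ and $o$ are not adjacent, and the same argument applies to $\Delta(d)$. We obtain
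$$\Delta(b)=b/o/a/o,\qquad\Delta(c)=c/b/o/a,\qquad\Delta(d)=d/c/b/o.\tag{3.1}$$
Deleting $o$ gives the Weyl modules of $\mathcal B(1,2;2)$. All the graphs can now be read off. ∎

**Lemma 3.4.** *Every brick is annihilated by the nontrivial closed paths at the following vertices:*

- *$a$ and $b$ in $\mathcal B(2,3;2)$ and $\mathcal B(1,2;2)$;*
- *$a$ and $c$ in $\mathcal B(2,1;2)$, and also $b$ if $p\ne2$.*

*For $\mathcal B(2,1;2)$ and $p=2$, the nontrivial closed paths at $b$ are multiples of $bdb$ modulo the common annihilator of all bricks.*

*Proof.* Let $A_{\mathcal O}$ be the lift of the block to $\mathcal O$, and let $\mu$ be one of these vertices. List the partitions with $[\lambda:\mu]\ne0$ as $\mu=\lambda^0<\lambda^1<\cdots$. All these multiplicities are one. The cell chain gives a basis $y_0=\varepsilon_\mu,y_1,\dots$ of $\varepsilon_\mu A_{\mathcal O}\varepsilon_\mu$, and the reductions of $y_1,y_2,\dots$ span the radical.

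The element $y_i$ annihilates $\Delta_{\mathcal O}(\lambda^j)$ for $j<i$. On the rank-one module $\Delta_{\mathcal O}(\lambda^i)\varepsilon_\mu$ it acts by the value of the contravariant form. The valuation of this scalar is the index $\ell_i$ of the Jantzen layer containing $L(\mu)$.

Suppose that a central element $z$ acts by the same scalar $\zeta$ on $\lambda^0,\dots,\lambda^{i-1}$, and that $z(\lambda^i)-\zeta$ has valuation $\ell_i$. By triangularity, we may replace $y_i$ by $(z-\zeta)\varepsilon_\mu$. The reduction of $z-\zeta$ is central and nilpotent, so it annihilates every brick. It remains to find such elements.

Symmetric polynomials in the Jucys–Murphy elements are central in the Hecke algebra [Ma, Chapter 3]. Through their action on $V^{\otimes r}$, they give central elements of the Schur algebra. For each $f\in\mathcal O[X]$, we obtain one acting on $\Delta_{\mathcal O}(\lambda)$ by the sum of $f([\text{content}])$ over the nodes of $\lambda$. By the Chinese remainder theorem, we may use a different polynomial for each residue.

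Let $\gamma_x$ be the $t$-content of the node created when a bead enters position $x$. Then $\gamma_{x+2j}-\gamma_x$ has valuation $c_j$. Up to a constant, the number of such nodes in $\lambda$ is the number of beads at positions at least $x$. Use a polynomial $g$ for odd positions, $h$ for even positions, and zero for the other residues. Writing $g_x=g(\gamma_x)$ and $h_x=h(\gamma_x)$, we find:

| | $z(b)-z(a)$ | $z(c)-z(b)$ | $z(d)-z(c)$ |
|---|---|---|---|
| $\mathcal B(2,1;2)$ | $g_3-g_1$ | $g_5-g_3$ | $h_6-h_2$ |
| $\mathcal B(2,3;2)$ | $g_7-g_5$ | $g_5-g_3$ | $g_9-g_5+h_8-h_4$ |

We choose the polynomials as follows.

- For $(\mu,\lambda^i)=(a,b)$ or $(b,c)$, take $g=X$. The valuation is $1$.
- For $(a,c)$, take $g=(X-\gamma_1)(X-\gamma_3)$ in the first block and $g=(X-\gamma_5)(X-\gamma_7)$ in the second. The valuation is $u+1$.
- For $(c,d)$ in the first block and $(b,d)$ in the second, take $g=0$ and $h=X$. The valuation is $u$.

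These are the layer indices in the Appendix. The only pair left is $(b,d)$ in the first block when $p=2$, and its basis element reduces to a multiple of $bdb$. Finally, central elements remain central after truncation to $\mathcal B(1,2;2)$. ∎

**Proposition 3.5.** *The blocks $\mathcal B(2,1;2)$ and $\mathcal B(1,2;2)$ are τ-tilting finite.*

*Proof.* We have $dbd=dcd=0$ whenever these paths exist, since $P(d)=\Delta(d)$. So Lemma 2.3(1) applies with centre $b$, except for $\mathcal B(2,1;2)$ with $p=2$.

In that case, the Cartan number between $a$ and $d$ is zero. By Lemma 3.4, there are scalars $\sigma,\sigma'$ such that all bricks satisfy
$$aba=cbc=dbd=abd=dba=0,\qquad bab=\sigma\,bdb,\qquad bcb=\sigma'\,bdb.$$
If $(\sigma,\sigma')\ne(0,0)$, then $bab,bcb,bdb$ satisfy a linear relation with three nonzero coefficients. After rescaling arrows, all bricks are modules over the preprojective algebra of type $D_4$. This algebra is τ-tilting finite [Mi].

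Let $\sigma=\sigma'=0$. As in Lemma 2.3, one arrow at $a$ and one at $c$ vanish on a given brick. By duality, assume $ba=0$. Let $\rho$ be the rank of $bd$ and put $y=x_b-\rho$. Both $ab$ and $db$ map into $\ker(bd)$. So these representations lie in a variety of dimension at most
$$\rho(x_b+x_d-\rho)+y(x_a+x_d)+x_bx_c.$$
Subtracting this from $\sum x_i^2$ gives the positive definite form
$$\Bigl(x_c-\frac{x_b}2\Bigr)^2+\Bigl(x_d-\frac{x_b}2\Bigr)^2+\Bigl(x_a-\frac y2\Bigr)^2+\frac{\rho^2}2+\frac{y^2}4.$$
The orbit argument of Lemma 2.3 finishes the proof. ∎

**Proposition 3.6.** *The block $A=\mathcal B(2,3;2)$ is τ-tilting infinite and not strictly wild. Its bricks depend on at most one parameter in each dimension.*

*Proof.* Lemma 2.3(2) applies by Lemmas 3.3 and 3.4. It remains to construct infinitely many bricks. For $p\ne2$, they come from the graph $\widetilde D_4$. For $p=2$ we adapt the gentle algebra used in [AW] for $S(5,5)$.

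The module $L(53210)\otimes(\bar V\otimes\bar V)^{[1]}$ is uniserial of shape $c/d/c$. Since $cdc$ spans $\operatorname{rad}\varepsilon_cA\varepsilon_c$, this forces $cbc=0$. By (3.1), $\varepsilon_bA\varepsilon_b$ has basis $\varepsilon_b,bcb,bcdcb$, and $\varepsilon_cA\varepsilon_b$ has basis $cb,cdcb$. Thus $cdcb\notin cbA$, and $P(c)$ has a uniserial quotient $c/d/c/b$. The pullback of its dual and $\Delta(b)$ over $L(b)$ is a module $N$ with top $b$ and radical $(c/d/c)\oplus(o/a/o)$.

Keep this radical, replace $N_b$ by $\mathbb F^2$, and let $bc$ and $bo$ be arbitrary isomorphisms. The resulting representation is a quotient of $N^2$, hence an $A$-module. Choose the isomorphisms so that $cdc$ and $oao$, transported to $\mathbb F^2$, become
$$\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\\xi&0\end{pmatrix}\qquad(\xi\in\mathbb F^\times).$$
These matrices have scalar common centralizer, and their product has trace $\xi$. We obtain pairwise nonisomorphic bricks. ∎

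### 3.3. Nine strictly wild blocks

**Proposition 3.7.** *The following blocks are strictly wild:*
$$\mathcal B(2,2;2),\quad\mathcal B(1,1,1;2),\quad\mathcal B(1,2,1;2),\quad\mathcal B(1,1,2;2),\quad\mathcal B(1,2,3;2),$$
$$\mathcal B(2,1;3),\quad\mathcal B(1,2;3),\quad\mathcal B(1,3;3),\quad\mathcal B(2,1;4).$$

*Proof.* **(1)** Lemma 2.4 and the Appendix give the following squares, where X and Y denote positions $10$ and $11$.

| Block | Square, in cyclic order |
|---|---|
| $\mathcal B(2,2;2)$ | 6310, 5410, 5320, 4321 |
| $\mathcal B(1,1,1;2)$ | 720, 540, 531, 432 |
| $\mathcal B(1,2,1;2)$ | 7420, 7321, 6421, 5431 |
| $\mathcal B(1,1,2;2)$ | 8420, 8321, 6521, 5432 |
| $\mathcal B(1,2,3;2)$ | Y75210, Y54321, 875321, 875420 |
| $\mathcal B(2,1;3)$, $p\ne3$ | 630, 540, 432, 621 |

Each of these blocks has more than four vertices, so Lemma 2.2 applies.

**(2)** In $\mathcal B(1,2;3)$ and $\mathcal B(1,3;3)$, respectively, put
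$$(\lambda,s,x,y,z)=(730,721,532,541,631),\qquad(9510,9321,7530,7521,7431).$$
In both cases $y$ is adjacent to $x$ and $z$. If $p=2$, it is also adjacent to $s$ and $\lambda$, which gives $\widetilde D_4$. If $p\ne2,3$, then $\lambda,s,z,y$ form a square. Both blocks have more than five vertices, so Lemma 2.2 applies.

Let $p=3$. The module $J^1/J^{v+1}$ for $\Delta(\lambda)$ has factors $s,x,y$, and $s$ splits off by Lemma 2.4(3). So $\Delta(\lambda)$ has a quotient with factors $\lambda,x,y$. In the truncation that deletes $x$, the vertices $\lambda$ and $y$ are therefore adjacent. Edges between retained vertices persist, so we get the square $\lambda,s,z,y$. Its component contains a further vertex. Indeed, $[7431:6531]\ne0$, and $[910:730]\ne0$ because the leading term of $J(910)$ is $(v-1)\langle730\rangle$. Now apply Lemmas 2.1 and 2.2.

**(3)** For $n=3$, $k=2$ and a suitable integer $j$, the functor $M\mapsto M^*\otimes\det^j$ replaces each position $i$ by $7-i$. It sends the five vertices of $\mathcal B(1,2;3)$ used in (2) to $740,650,542,632,641$ in $\mathcal B(2,1;4)$. The same subgraphs therefore occur. When $p=3$, the further vertex is $821$, since $[821:632]=[710:521]\ne0$ by (R2).

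**(4)** It remains to treat $\mathcal B(2,1;3)$ for $p=3$. Put
$$o=432,\quad a=540,\quad b=621,\quad c=630,\quad d=720.$$
The self-dual module $\operatorname{rad}\Delta(c)$ has factors $a,b,o,o$. The functor in (3), followed by the shift in (R2), fixes $o,c$ and interchanges $a,b$. So either both of $a,b$ lie in its top, or neither does. In the first case it is semisimple, which gives a double edge, and Lemma 2.2 applies. In the second case, self-duality gives
$$\Delta(c)=c/o/(a\oplus b)/o,$$
with simple socle. (For $q=1$, compare [BDM].)

Let $R=\Delta(c)/\operatorname{soc}\Delta(c)$, and let $R'=c/d$ be the dual of $\Delta(d)/J^2$. Then $L(o),R,R'$ are pairwise orthogonal bricks. The submodule $J^2$ of $\Delta(d)$ has $L(o)$ as a quotient, so $\operatorname{Ext}^1(L(o),R')\ne0$ by duality. By simplification, it suffices to prove
$$\dim\operatorname{Ext}^1(L(o),R)\ge2.\tag{3.2}$$

Work over the quotient $A$ defined by the order ideal $\{o,a,b,c\}$. Put $P=P(o)$ and
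$$U=\varepsilon_oA\varepsilon_cA\simeq\varepsilon_oA\varepsilon_c\otimes\Delta(c)\simeq\Delta(c)^2.$$
Since $a$ and $b$ are incomparable, $\operatorname{rad}P/U\simeq\Delta(a)\oplus\Delta(b)$. This gives two independent maps $\operatorname{rad}P\to\operatorname{soc}R$.

Lift the projective cover of this quotient to $\psi:P(a)\oplus P(b)\to\operatorname{rad}P$. The kernel of the cover is generated at $c$. So $U\cap\operatorname{im}\psi$ is contained in the submodule generated by
$$\varepsilon_oA(\varepsilon_a+\varepsilon_b)A\varepsilon_c.$$
This space is one-dimensional, because it is the socle of the left Weyl module $A\varepsilon_c$. Hence $\operatorname{coker}\psi$ surjects onto $\Delta(c)$, and thus onto $R$. We conclude that $\dim\operatorname{Hom}(\operatorname{rad}P,R)\ge3$. Since $\dim\operatorname{Hom}(P,R)=1$, (3.2) follows. ∎

### 3.4. A complete classification of the blocks

*Proof of Theorem 1.* By Proposition 3.2, we may assume $w\ge2$ and $n\ge3$. We use Lemma 2.1(2) and Proposition 2.6 throughout.

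**Case $w=2$, $k=2$.** By (R1) and (R3), the following replacements preserve the Morita class:
$$(m_1,m_2)\mapsto(m_2,m_1-1)\quad(m_1\ge3),$$
$$(m_1,m_2)\mapsto(m_1,m_2-1)\quad(m_2\ge m_1+2).$$
They preserve the number of entries equal to one, and whether $m_1-m_2\in\{0,1\}$. They terminate at $(2,1)$, $(1,2)$, $(2,3)$ or $(2,2)$. Propositions 3.5, 3.6 and 3.7 give the result.

**Case $w=2$, $k\ge3$.** Repeated use of (R1) leads to a type $(1,x,y)$. By (R3) and (R1), we may replace it by $(1,y,x-1)$ if $x\ge3$, and by $(1,x,y-1)$ if $y\ge x+2$. We arrive at
$$(1,1,1),\quad(1,1,2),\quad(1,2,1),\quad(1,2,2)\quad\text{or}\quad(1,2,3).$$
The type $(1,2,2)$ reduces to $(2,2)$ by (R1). So the block is strictly wild by Proposition 3.7.

**Case $w\ge3$, $k=2$.** We prove strict wildness by induction on $n+w$. If $m_1\ge2$ and $n\ge4$, apply (R1). This leaves the types $(2,1)$ and $(1,y)$ with $y\ge2$.

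- For $(2,1;w)$ with $w\ge5$, (R2) gives $(1,2;w-2)$.
- For $(1,y;w)$ with $w\ge4$, (R2) gives $(y,1;w-1)$.
- For $(1,y;3)$ with $y\ge4$, (R3) and (R1) give $(1,y-1;3)$.

The remaining cases $(2,1;3)$, $(2,1;4)$, $(1,2;3)$ and $(1,3;3)$ are in Proposition 3.7.

**Case $w\ge3$, $k\ge3$.** Reduce to $(1,x,y)$ by (R1). If $(x,y)\ne(1,1)$, one more application gives the preceding case. Otherwise, repeated use of (R2) gives $\mathcal B(1,1,1;2)$. ∎

## 4. τ-tilting finite and strictly wild q-Schur algebras

*Proof of Corollaries 2 and 3.* Let $n\ge3$. If $r<2e$, all weights are at most one, so the algebra is τ-tilting finite. Suppose that $r\ge2e$. Recall that $S_q(n',r)$ is a truncation of $S_q(n,r)$ for $n'\le n$.

If $e\ge4$, choose three distinct runners whose indices have sum in $[3,e+2]$ congruent to $r+3$ modulo $e$. This gives the strictly wild block $\mathcal B(1,1,1;\lfloor r/e\rfloor)$ of $S_q(3,r)$. The same block occurs if $e=3$ and $3\mid r$.

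In the other cases with $e\le3$, the algebra $S_q(3,r)$ has a block of type $(2,1)$ or $(1,2)$ and weight $\lfloor r/e\rfloor$. This block is strictly wild unless
$$(e,r)=(3,7),\ (3,8),\ (2,4)\ \text{ or }\ (2,5).$$
For these four pairs, all weights are at most two.

- If $n=3$, all classes of weight two have type $(2,1)$ or $(1,2)$. So the algebra is τ-tilting finite.
- If $n=4$, there are blocks of weight two and of respective types $(1,2,1)$, $(1,1,2)$, $(2,2)$ and $(3,1)$. The first three are strictly wild, which settles those pairs for all $n\ge4$. The last is τ-tilting finite and is the only block of weight two in its algebra.
- If $(e,r)=(2,5)$ and $n\ge5$, the algebra is Morita equivalent to $S_q(5,5)$. This is the product of $\mathcal B(2,3;2)$ and a block of weight one. By Proposition 3.6 and Lemma 2.1(1), it is τ-tilting infinite and not strictly wild.

Now let $n=2$. By Theorem 1, every τ-tilting infinite block is strictly wild. If $e\ge3$ or $r$ is even, the largest weight $\lfloor r/e\rfloor$ is attained by a block of type $(1,1)$, and no block has more vertices. So the algebra is τ-tilting finite exactly when $\lfloor r/e\rfloor\le w_p$.

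If $e=2$ and $r\ge3$ is odd, both classes have $k=1$. The algebra is then Morita equivalent to
$$S\bigl(2,\tfrac{r-1}2\bigr)\times S\bigl(2,\tfrac{r-3}2\bigr).$$
This is semisimple for $p=0$. For $p\ge3$, the preceding paragraph gives the bound $r<2p(p+1)$. For $p=2$, the even one of the two degrees must be at most $8$, which means $r\le19$. This condition is also sufficient, by induction on $r$. ∎

## Appendix. The Weyl modules used in the proofs

In the second and third columns below, a string of positions stands for its Weyl character. The second column is obtained by substitution in (2.3). The minimal partition of each block has $J=0$ and is named in the heading. Put $\eta=1$ if $p=3$, and $\eta=0$ otherwise.

When $J(\lambda)$ is a sum of distinct simple characters, it equals $\operatorname{ch}\operatorname{rad}\Delta(\lambda)$. Otherwise the third column determines the multiplicities in one of two ways.

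**(i) It gives $\operatorname{ch}\operatorname{rad}\Delta(\lambda)$, calculated from (2.2).** The Weyl modules $\Delta(\beta^0)$ that occur are simple by (2.3), except for three with $k=3$:
$$\operatorname{ch}L(420)=\langle420\rangle-\langle321\rangle,\qquad\operatorname{ch}L(5420)=\langle5420\rangle-\langle5321\rangle,$$
$$\operatorname{ch}L(875210)=\langle875210\rangle-\langle854321\rangle.$$
The partitions $\nu$ that occur are $(1),(2),(1^2),(2,1),(1^3)$. The character of $\bar L(\nu)$ is the Schur function $s_\nu$, with two exceptions. It is $s_{(2)}-s_{(1^2)}$ for $\nu=(2)$, $p=2$, and $s_{(2,1)}-s_{(1^3)}$ for $\nu=(2,1)$, $p=3$.

**(ii) It gives an exact functor $\Theta$** with $\Theta\langle\lambda\rangle=\Theta\operatorname{ch}L(\mu)\ne0$, where $L(\mu)$ is a factor whose coefficient in $J(\lambda)$ exceeds one. This forces $[\lambda:\mu]=1$. The functor $D$ is truncation to $n-1$ followed by tensoring with $\det$. On Weyl characters it deletes the bead at $0$, and it gives zero if there is no such bead.

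The multiplicities and $J(\lambda)$ then determine the last column. There $\mu_i$ denotes a factor $L(\mu)$ in layer $i$. Index $0$ means that the factor is absent, and a superscript gives the multiplicity.

| $\lambda$ | $J(\lambda)$ | Radical or $\Theta$ | Factors of the radical |
|---|---|---|---|
| **$\mathcal B(2,1;2)$** | minimum 421 | | |
| 430 | $421$ | | $421_1$ |
| 520 | $430+u\cdot421$ | $430$ | $430_1,\ 421_{u+1}$ |
| 610 | $u\cdot520-430-(u-1)\cdot421$ | $520-421$ if $p=2$ | $430_{u-1},\ 520_u$ |
| **$\mathcal B(2,3;2)$** | minimum 54321 | | |
| 65310 | $(u-1)\cdot54321$ | | $54321_{u-1}$ |
| 74310 | $65310+54321$ | $65310+54321$ | $65310_1,\ 54321_1^u$ |
| 75210 | $74310+u\cdot65310-u\cdot54321$ | $74310-54321$ | $74310_1,\ 54321_{2u-2},\ 65310_{u+1}$ |
| 93210 | $(u-1)\cdot75210+74310-u\cdot65310+u\cdot54321$ | $74310-65310$ if $p\ne2$; $75210-65310+54321$ if $p=2$ | $75210_{u-1},\ 74310_u,\ 54321_{u+1}$ |
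| **$\mathcal B(2,2;2)$** | minimum 4321 | | |
| 5320 | $u\cdot4321$ | $E_1$ | $4321_u$ |
| 5410 | $5320-4321$ | | $5320_1$ |
| 6310 | $5410+u\cdot5320-(u-1)\cdot4321$ | $5410+4321$ | $5410_1,\ 4321_1,\ 5320_{u+1}$ |
| **$\mathcal B(2,1;3)$** | minimum 432 | | |
| 540, 621 | $432$ | | $432_1$ |
| 630, $p\ne3$ | $540+621+(u-1)\cdot432$ | $540+621-432$ | $540_1,\ 621_1,\ 432_{u+1}$ |
| 630, $p=3$ | $540+621$ | $540+621$ | $540_1,\ 621_1,\ 432_1^2$ |
| 720, $p=3$ | $630+v\cdot621-540-432$ | $630-540$ | $630_1,\ 432_v,\ 621_{v+1}$ |
| **$\mathcal B(1,2;3)$** | minimum 532 | | |
| 541, 631, 721 | as in $\mathcal B(2,1;2)$, with all positions increased by one | | |
| 730 | $721+v\cdot631-532$ | $721+541-(1-\eta)\cdot532$ | $721_1,\ 532_{v-1},\ 541_v^u,\ 631_{v+1}$ |
| **$\mathcal B(1,3;3)$** | minimum 6531 | | |
| 7431 | $6531$ | | $6531_1$ |
| 7521 | $7431+u\cdot6531$ | $7431$ | $7431_1,\ 6531_{u+1}$ |
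| 9321 | $(u-1)\cdot7521+7431-u\cdot6531$ | $7521-6531$ if $p=2$ | $7521_{u-1},\ 7431_u$ |
| 7530 | $7521+u\cdot7431+v\cdot6531$ | $7521$ | $7521_1,\ 7431_{u+1},\ 6531_{u+v+1}$ |
| 9510 | $(v-1)\cdot7530+9321+7521-v\cdot6531$ | $9321+7521-7431+\eta(7530-7521)$ | $9321_1,\ 7530_{v-1},\ 7521_v^u,\ 7431_{v+1}$ |
| **$\mathcal B(1,1,1;2)$** | minimum 432 | | |
| 531 | $432$ | | $432_1$ |
| 540, 621 | $531-432$ | | $531_1$ |
| 720 | $540+u\cdot621+432$ | $540+621-531+2\cdot432$ | $540_1,\ 432_1,\ 621_u,\ 531_{u+1}$ |
| **$\mathcal B(1,2,1;2)$** | minimum 5431 | | |
| 6421 | $5431$ | | $5431_1$ |
| 7321 | $6421-5431$ | | $6421_1$ |
| 7420 | $7321+u\cdot6421$ | $E_1^2$ for 6421; $E_1F_0$ for 5431 | $7321_1,\ 5431_u,\ 6421_{u+1}$ |
| **$\mathcal B(1,1,2;2)$** | minimum 5432 | | |
| 6521 | $5432$ | | $5432_1$ |
| 7520 | $u\cdot6521-5432$ | $E_1$ | $5432_{u-1},\ 6521_u$ |
| 8321 | $6521-5432$ | | $6521_1$ |
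| 8420 | $7520+8321+5432$ | $7520+8321-6521+2\cdot5432$ | $7520_1,\ 8321_1,\ 5432_1^u,\ 6521_2$ |
| **$\mathcal B(1,2,3;2)$** | minimum 865421 | | |
| 875321 | $865421$ | | $865421_1$ |
| 875420 | $875321+u\cdot865421$ | $E_1^2$ | $875321_1,\ 865421_{u+1}$ |
| X85210 | $(u-1)\cdot875420+875321-u\cdot865421$ | $E_0DE_2E_1$ | $875420_{u-1},\ 875321_u$ |
| Y54321 | $875321-865421$ | | $875321_1$ |
| Y75210 | $\mathrm X85210+\mathrm Y54321+875420-875321$ | $\mathrm X85210+\mathrm Y54321+875420-2\cdot875321+865421$ | $\mathrm X85210_1,\ \mathrm Y54321_1,\ 875420_1^u,\ 875321_2$ |

## References

[ALS] S. Ariki, S. Lyle and L. Speyer, Schurian-finiteness of blocks of type A Hecke algebras, *J. London Math. Soc.* 108 (2023).

[AW] T. Aoki and Q. Wang, A complete classification of τ-tilting finite Schur algebras, arXiv:2110.02000.

[BDM] C. Bowman, S. Doty and S. Martin, Decomposition of tensor products of modular irreducible representations for $SL_3$ (with an appendix by C. M. Ringel), *Int. Electron. J. Algebra* 9 (2011).

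[C] A. Cox, The blocks of the $q$-Schur algebra, *J. Algebra* 207 (1998).

[DIJ] L. Demonet, O. Iyama and G. Jasso, τ-tilting finite algebras, bricks, and $g$-vectors, *Int. Math. Res. Not.* (2019).

[D1] S. Donkin, On Schur algebras and related algebras IV, *J. Algebra* 168 (1994).

[D2] S. Donkin, Standard homological properties for quantum $GL_n$, *J. Algebra* 181 (1996).

[D3] S. Donkin, *The $q$-Schur Algebra*, Cambridge University Press, 1998.

[EJR] F. Eisele, G. Janssens and T. Raedschelders, A reduction theorem for τ-rigid modules, *Math. Z.* 290 (2018).

[EN] K. Erdmann and D. Nakano, Representation type of $q$-Schur algebras, *Trans. Amer. Math. Soc.* 353 (2001).

[J] J. C. Jantzen, *Representations of Algebraic Groups*, second edition, Amer. Math. Soc., 2003.

[JM] G. James and A. Mathas, A $q$-analogue of the Jantzen–Schaper theorem, *Proc. London Math. Soc.* 74 (1997).

[Ma] A. Mathas, *Iwahori–Hecke Algebras and Schur Algebras of the Symmetric Group*, Amer. Math. Soc., 1999.

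[Mi] Y. Mizuno, Classifying τ-tilting modules over preprojective algebras of Dynkin type, *Math. Z.* 277 (2014).

[MS] A. Mathas and M. Soriano, Blocks of the truncated $q$-Schur algebras of type A, arXiv:1304.3995.

[R] C. M. Ringel, Representations of $K$-species and bimodules, *J. Algebra* 41 (1976).

[Sc] J. Scopes, Cartan matrices and Morita equivalence for blocks of the symmetric groups, *J. Algebra* 142 (1991).

[Sp] L. Speyer, Wild blocks of type A Hecke algebras are strictly wild, arXiv:2408.16477.

[SS] D. Simson and A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Volume 3, Cambridge University Press, 2007.

[W] Q. Wang, On τ-tilting finiteness of the Schur algebra, arXiv:2010.05206.
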